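\documentclass[sort&compress]{elsarticle}

\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{xspace}
\usepackage{proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{example}[theorem]{Example}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}

\newcommand\OC{System~I\xspace}
\newcommand\OCe{System~I$^\eta$\xspace}
\newcommand\OCf{System~I$^{\mathrm{fo}}$\xspace}
\newcommand\eq{\rightleftarrows}
\newcommand\re{\hookrightarrow}
\newcommand\bre{\hookrightarrow_{\triangle}}
\newcommand\ere{\hookrightarrow_{\eta\delta}}
\newcommand\toreq{\rightsquigarrow}
\newcommand\rl[1]{\mbox{\normalfont\small\scshape(#1)}}
\newcommand\sz[1]{\lVert #1\rVert}
\newcommand\case{\mathsf{case}}
\newcommand\abort{\mathsf{abort}}
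\newcommand\elet{\mathsf{let}}
\newcommand\pos{\mathsf{pos}}
\newcommand\iH{\mathsf{H}}
\newcommand\iV{\mathsf{V}}
\newcommand\iB{\mathsf{B}}
\newcommand\iZ{\mathsf{Z}}
\newcommand\iS{\mathsf{S}}
\newcommand\iX{\mathsf{X}}
\newcommand\iY{\mathsf{Y}}

\begin{document}

\begin{frontmatter}

\title{Strong normalization of intuitionistic predicate logic\\ modulo all isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \OCe, isomorphic propositions have the same proofs. This calculus is strongly
normalizing and has the introduction property, but its only connectives are
implication and conjunction. We extend the calculus, and both theorems, to the
whole of intuitionistic predicate logic modulo all isomorphisms. With
disjunction the isomorphisms are no longer finitely axiomatizable, and with
$\top$ the looping term $\Omega$ becomes well typed. We meet both difficulties
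with one rule scheme, which reduces the mixed cuts and removes the constructors
that the isomorphisms make redundant. The resulting calculus, with expansions and
permutative conversions, is strongly normalizing modulo its equations on proofs,
and has the introduction and subformula properties. The proof applies to every
congruence that is stable under substitution, contains five basic isomorphisms,
and relates only logically equivalent propositions.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Equating isomorphic propositions}

Two propositions are isomorphic when each can be derived from the other by
mutually inverse proofs. For implication and conjunction, this relation is
generated by four laws \cite{Soloviev,DiCosmo}:
\begin{equation}\label{eq:four}
\begin{aligned}
A\wedge B&\equiv B\wedge A, &
A\Rightarrow(B\wedge C)&\equiv(A\Rightarrow B)\wedge(A\Rightarrow C),\\
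A\wedge(B\wedge C)&\equiv(A\wedge B)\wedge C, &
(A\wedge B)\Rightarrow C&\equiv A\Rightarrow B\Rightarrow C.
\end{aligned}
\end{equation}
If isomorphic propositions are given the same proofs, then a pair may be applied
to an argument and a function may be projected. Proof reduction must therefore
handle \emph{mixed cuts}, in which one connective is introduced and another is
eliminated. Its termination has to be proved anew, since a proposition no longer
has a definite main connective.

\subsection{\texorpdfstring{\OC}{System I} and its extensions}

D\'iaz-Caro and Dowek defined \OC \cite{DD19} as a proof language modulo the laws
\eqref{eq:four}. Its reduction is directed by types, is non-deterministic, and is
performed modulo equations on proofs, such as $rsu\eq r(s\times u)$. They later
added expansion rules, obtaining \OCe \cite{DD23}, and proved that it is strongly
normalizing and that its closed normal terms are introductions. They left open
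the extension to the other connectives and to the quantifiers of predicate logic.

Two other extensions have been studied. Sottile, D\'iaz-Caro and Mart\'inez L\'opez
\cite{PSI} add quantification over types to \OC, a direction that we do not
pursue. S\'ettimo, Sottile and Manzino \cite{Top} add $\top$, and prove progress
and strong normalization in Agda. In their calculus every use of an isomorphism
is written in the term, and the equations become rules that consume these
annotations. To our knowledge, no calculus of this family covers disjunction,
falsehood, or first-order quantifiers.

\subsection{The obstacles raised by the other connectives}

\begin{itemize}
\item The proofs of \cite{DD23} rest on an analysis of the laws \eqref{eq:four}
  through prime factors. With disjunction, no finite list of laws generates the
  isomorphisms, as shown by Fiore, Di~Cosmo and Balat \cite{FDB}.
\item Since $\top\Rightarrow\top$ is isomorphic to $\top$, the term
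  $\Omega=(\lambda x^\top.xx)(\lambda x^\top.xx)$ is well typed, as observed in
  \cite{Top}. So unrestricted $\beta$-reduction does not terminate.
\item With $\bot$ and quantifiers, a reduction can make a proposition collapse.
  Substituting $a$ for $b$ in $P(a)\wedge(P(b)\Rightarrow\bot)$ yields a
  proposition isomorphic to $\bot$.
\end{itemize}

\subsection{\texorpdfstring{\OCf}{System I-fo}}

We define a proof language, \OCf, for intuitionistic predicate logic with
$\top$, $\bot$, $\Rightarrow$, $\wedge$, $\vee$, $\forall$ and $\exists$. Its
types are isomorphism classes, and its terms do not record the isomorphisms used
to type them.

We call an occurrence of a constructor \emph{tight} if it decomposes its type as
economically as possible, and \emph{loose} otherwise. For example, the pair
$r\times\star$, where $\star$ proves $\top$, is loose. On tight constructors we
keep all the equations and rules of \OCe, and add those of the new connectives,
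including the permutative conversions. One further scheme, \rl{iso}, reduces
mixed cuts and loose constructors by composing them with an isomorphism. Without
$\top$ and $\bot$ all constructors are tight. In particular, \OCe is a fragment
of \OCf (Lemma~\ref{lem:embed}).

Our main result is the strong normalization of \OCf (Theorem~\ref{thm:SN}),
together with the introduction property (Theorem~\ref{thm:intro}) and a
subformula property (Theorem~\ref{thm:sub}). These results hold not only for
isomorphism, but for every \emph{admissible} congruence
(Definition~\ref{def:adm}), up to logical equivalence itself.

The proof does not use reducibility. It interprets proofs as monotone
functionals, a method due to Gandy \cite{Gandy} and extended to permutative
conversions by van de Pol and Schwichtenberg \cite{PS}. The main difference is
that our domain of interpretation of a type depends only on one integer, and not
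on the connectives of the type. This is why no description of the isomorphisms is
needed.

\section{Type isomorphisms}

\subsection{Types and isomorphisms}

We fix a first-order language, with individual variables $a,b$ and individual
terms $t$. Propositions, taken up to renaming of bound variables, are given by
\[
A\ =\ P(\vec t\,)\mid\top\mid\bot\mid A\Rightarrow A\mid A\wedge A\mid A\vee A
\mid\forall a\,A\mid\exists a\,A .
\]
A proposition is \emph{unit-free} if it contains neither $\top$ nor $\bot$. The
letter $\sigma$ denotes a substitution of individual terms for individual
variables.

An \emph{ordinary proof} is a proof term of the usual intuitionistic natural
deduction. The eliminations of $\Rightarrow,\wedge,\forall$ are \emph{negative},
and those of $\bot,\vee,\exists$ are \emph{positive}. The \emph{major premise} of
an elimination is the one whose connective is eliminated. The other premises of a
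positive elimination are its \emph{branches}. We use the standard normalization
theorem in the following form.

\begin{theorem}[{\cite{Prawitz}; see also \cite[Chapter~10]{GLT}}]\label{thm:Prawitz}
By the $\beta$-rules of the connectives and quantifiers and the permutative
conversions of $\bot$, $\vee$ and $\exists$, every ordinary proof reduces to a
normal one, in which each major premise is a variable or a negative elimination.
\end{theorem}

We write $A\cong B$, and call $A$ and $B$ \emph{isomorphic}, if there are ordinary
proofs $\varphi$ of $B$ from $x:A$ and $\psi$ of $A$ from $y:B$ such that
$\psi[\varphi/y]=x$ and $\varphi[\psi/x]=y$, in the $\beta\eta$-theory of all the
connectives and quantifiers.

\begin{definition}[Admissible congruence]\label{def:adm}
A congruence $\equiv$ on propositions is admissible if
\begin{enumerate}
\item $A\equiv B$ implies $A\sigma\equiv B\sigma$;
\item it contains the laws \eqref{eq:four} and $A\vee B\equiv B\vee A$;
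\item it comes equipped, whenever $A\equiv B$, with a non-empty set of ordinary
  proofs of $B$ from $x:A$, called the \emph{witnesses} of $A\equiv B$.
\end{enumerate}
\end{definition}

The main example is $\cong$, with all the invertible proofs as witnesses. Another
one is intuitionistic logical equivalence.

From now on we fix an admissible congruence $\equiv$. A \emph{type} is a class of
propositions modulo $\equiv$. Connectives, quantifiers and substitutions act on
types, and we often denote a type by one of its representatives. A variable $a$
is \emph{absent} from a type if it is not free in some representative.

\subsection{Measure of types}

Our measure is the arithmetic reading of propositions used in
\cite{Soloviev,FDB}, except that $\top$ and $\bot$ count as atoms.

\begin{definition}[Size of a type]
Let $\mu(P(\vec t\,))=\mu(\top)=\mu(\bot)=2$ and
\begin{gather*}
\mu(A\Rightarrow B)=\mu(B)^{\mu(A)},\qquad
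\mu(A\wedge B)=\mu(A)\mu(B),\\
\mu(A\vee B)=\mu(A)+\mu(B),\qquad
\mu(\forall a\,A)=\mu(A)^2,\qquad \mu(\exists a\,A)=2\mu(A).
\end{gather*}
The \emph{size} $\sz T$ of a type $T$ is the least value of $\mu$ on its
representatives. The representatives that attain it are \emph{minimal}.
\end{definition}

Since $\mu(A\sigma)=\mu(A)$, we have $\sz{T\sigma}\le\sz T$.

\subsection{Decompositions of types}

\begin{definition}[Tight and loose decompositions]
A \emph{decomposition} of a type $T$ is a way of writing it as $\top$, $\bot$,
$A\Rightarrow B$, $A\wedge B$, $A\vee B$, $\forall a\,A$ or $\exists a\,A$. The
types $A,B$ are its \emph{components}. Replacing them by minimal representatives
gives a proposition, called a \emph{formula} of the decomposition. The value of
$\mu$ on this formula is the \emph{weight} of the decomposition. The decomposition
is \emph{tight} if its weight is $\sz T$, and \emph{loose} otherwise.
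\end{definition}

\begin{lemma}\label{lem:dec}
Consider a decomposition of $T$ of weight $w$.
\begin{enumerate}
\item We have $\sz T\le w$, and the components have size $<w$.
\item Its image by $\sigma$ is a decomposition of $T\sigma$ of weight at most $w$.
\item If it is tight and $\sz{T\sigma}=\sz T$, then its image is tight and its
  components keep their sizes.
\end{enumerate}
\end{lemma}
\begin{proof}
On integers $\ge2$, each operation in the definition of $\mu$ is strictly
increasing and exceeds its arguments. This gives the first two items. In the
third, the new weight $w'$ satisfies $w=\sz{T\sigma}\le w'\le w$, so no component
has decreased.
\end{proof}

\begin{lemma}\label{lem:unitfree}
If $\equiv$ is contained in $\cong$, then every decomposition whose components
have unit-free representatives is tight.
\end{lemma}
\begin{proof}
Interpret propositions as sets, over a domain of two individuals. Atoms denote
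two-element sets, $\top$ a singleton, and $\bot$ the empty set. The other
constructions denote function spaces, products and disjoint sums. The cardinality
$c(A)$ of the interpretation is invariant under $\cong$, because $\beta\eta$-equal
proofs denote the same function. By induction, $c(A)\le\mu(A)$, with equality if
$A$ is unit-free. Hence, if $A$ is unit-free and $A\equiv B$, then
$\mu(A)=c(A)=c(B)\le\mu(B)$. So unit-free propositions are minimal. Apply this to
the components and to their combination.
\end{proof}

\section{The \texorpdfstring{\OCf}{System I-fo}}

\subsection{Syntax}

Each type has infinitely many proof variables. Terms are defined by the rules of
Table~\ref{tab:types}. These rules operate on types, so no conversion rule is
needed. In the rule for $\Lambda a.r$, the variable $a$ must be absent from the
types of the free proof variables of $r$. In the rule for $\elet$, it must be
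absent from $C$ and from the types of the free proof variables of $u$ other
than $x$.

\begin{table}[t]
\begin{gather*}
\infer{x^A:A}{}\qquad
\infer{\star:\top}{}\qquad
\infer{\abort(r):C}{r:\bot}\qquad
\infer{\lambda x^A.r:A\Rightarrow B}{r:B}\\[1ex]
\infer{rs:B}{r:A\Rightarrow B & s:A}\qquad
\infer{r\times s:A\wedge B}{r:A & s:B}\qquad
\infer{\pi_A(r):A}{r:A\wedge B}\\[1ex]
\infer{\iota(r):A\vee B}{r:A}\qquad
\infer{\case(r,x^A.u,y^B.v):C}{r:A\vee B & u:C & v:C}\qquad
\infer{\Lambda a.r:\forall a\,A}{r:A}\\[1ex]
\infer{r\,t:A[t/a]}{r:\forall a\,A}\qquad
\infer{\langle t,r\rangle:\exists a\,A}{r:A[t/a]}\qquad
\infer{\elet(r,a\,x^A.u):C}{r:\exists a\,A & u:C}
\end{gather*}
\caption{The type system.}\label{tab:types}
\end{table}

The \emph{introductions} are $\star$, $\lambda x.r$, $r\times s$, $\iota(r)$,
$\Lambda a.r$ and $\langle t,r\rangle$. The other constructors are
\emph{eliminations}. We reserve the word \emph{application} for $rs$, and call
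$r\,t$ an \emph{instantiation}. We write $e[r]$ for an elimination with major
premise $r$, and $\pos(r;u_1,\dots,u_k)$ for a positive elimination with branches
$u_1,\dots,u_k$, where $0\le k\le2$. A \emph{cut} is a term $e[i]$ where $i$ is an
introduction, whatever the two connectives are.

An occurrence of a constructor is a \emph{node}, and its immediate proof subterms
are its \emph{children}. Each node is labelled with its type and with the
decomposition displayed in its rule: that of the conclusion for an introduction,
and that of the major premise for an elimination. Labels are left implicit. They
are needed because $A\Rightarrow B$ and $A$ do not determine $B$ when, for
example, $A$ is $\bot$. A node has the weight of its decomposition, and is tight
or loose with it. \emph{The size of a term means the size of its type.}

A substitution $\sigma$ acts on terms, including their labels and the types of
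their variables. It does not identify distinct proof variables. A term is
\emph{closed} if it has no free proof variable.

\subsection{Operational semantics}

An instance of a rule of Table~\ref{tab:eq} or~\ref{tab:red} is allowed when its
two sides are terms of the same type, no variable is captured or leaves its scope,
and the nodes displayed in the rule are tight. In particular, a term substituted
for a variable must have the type of this variable.

\begin{definition}
The relation $\eq$ is the symmetric and contextual closure of the rules of
Table~\ref{tab:eq}.
\end{definition}

\begin{table}[t]
\begin{align*}
r\times s&\eq s\times r &&\rl{comm}\\
(r\times s)\times u&\eq r\times(s\times u) &&\rl{asso}\\
\xi.(r\times s)&\eq \xi.r\times\xi.s &&\rl{dist}\\
rsu&\eq r(s\times u) &&\rl{curry}\\
\xi.\xi'.r&\eq\xi'.\xi.r &&\rl{swap}\\
\case(r,x.u,y.v)&\eq\case(r,y.v,x.u) &&\rl{comm$_\vee$}\\
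\iota(\iota(r))&\eq\iota(r) &&\rl{asso$_\vee$}\\
\iota(r)\times s&\eq\iota(r\times s) &&\rl{dist$_\vee$}
\end{align*}
\caption{Symmetric relation. Each of $\xi,\xi'$ is a binder $\lambda x^A$ or $\Lambda a$.}
\label{tab:eq}
\end{table}

\begin{table}[t]
\begin{align*}
(\lambda x.r)s&\bre r[s/x] &&\rl{$\beta$}\\
\pi_A(r\times s)&\bre r &&\rl{$\pi$}\\
(r\times s)u&\bre ru\times su &&\rl{$\zeta$}\\
\case(\iota(r),x.u,y.v)&\bre u[r/x] &&\rl{$\vee$}\\
(\Lambda a.r)\,t&\bre r[t/a] &&\rl{$\forall$}\\
\elet(\langle t,r\rangle,a\,x.u)&\bre u[t/a][r/x] &&\rl{$\exists$}\\[1ex]
e[\pos(r;u_1,\dots,u_k)]&\bre\pos(r;e[u_1],\dots,e[u_k]) &&\rl{perm}\\[1ex]
r&\ere\lambda x.(rx) &&\rl{$\eta$}\\
r&\ere\pi_A(r)\times\pi_B(r) &&\rl{$\delta$}\\
r&\ere\Lambda a.(r\,a) &&\rl{$\eta_\forall$}
\end{align*}
\caption{Reduction rules other than \rl{iso}. The first six are the \emph{principal}
rules. In the three \emph{expansions}, $r$ is a variable or a negative
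elimination, and $x$ and $a$ are fresh.}
\label{tab:red}
\end{table}

It remains to reduce the other cuts and the loose nodes. A \emph{detour} is a term
whose root is loose, or a cut $e[i]$ in which the roots of $e$ and $i$ are both
tight.

We first turn a single node into an ordinary proof. The \emph{placeholder} of a
child $u$ is a fresh variable $p_u$ applied to the variables that the node binds
in $u$. So it is $p_u$, $p_u\,x$, $p_u\,a$ or $p_u\,a\,x$. For an introduction $i$,
choose a formula $A$ of its decomposition, and let $i^\circ$ be the corresponding
ordinary introduction of $A$, with the children replaced by their placeholders.
For an elimination $e$, choose a formula $B$ of its decomposition, and let
$e^\circ[\cdot]$ be the corresponding ordinary elimination of $B$, with the
children other than the major premise replaced by their placeholders. If $e$ is
positive, the conclusion of $e^\circ$ is a new propositional constant $o$. Here
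$\pi$ and $\iota$ become the first projection and the first injection.

\begin{definition}[Rule \rl{iso}]\label{def:iso}
Let $\ell$ be a detour. Choose a witness $\varphi$ of $A\equiv B$ and form the
ordinary proof
\begin{itemize}
\item $e^\circ[\varphi[i^\circ/x]]$, if $\ell=e[i]$ is a cut of two tight nodes;
\item $\varphi[i^\circ/x]$, if $\ell=i$ is a loose introduction, where $B$ is a
  minimal representative of the type of $i$;
\item $e^\circ[\varphi[p_r/x]]$, if $\ell=e[r]$ is a loose elimination, where $A$
  is a minimal representative of the type of $r$.
\end{itemize}
Normalize this proof by Theorem~\ref{thm:Prawitz}, and \emph{read it back}:
replace $o$ by the type of $\ell$, propositions by their types, both projections
by $\pi$, both injections by $\iota$, and each $p_u\,t\,s$ by $u[t/a][s/x]$
(omitting $t$ or $s$ for the shorter placeholders). If $\ell'$ is the result,
then $\ell\bre\ell'$. All the choices made here are allowed.
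\end{definition}

The subterms of $\ell$ are hidden behind placeholders during this construction. So
\rl{iso} may copy and instantiate them, but does not reduce them.

\begin{example}
For the congruence $\cong$, the following are instances of \rl{iso} on tight cuts.
\begin{align*}
(r^{A\Rightarrow C}\times s^{B\Rightarrow C})\,u^{A\vee B}&\bre\case(u,x.rx,y.sy)\\
\pi_{A\Rightarrow C}(\lambda x^{A\vee B}.r^C)&\bre\lambda y^A.r[\iota(y)/x]\\
\case(r^{A\vee B}\times s^C,x^{A\wedge C}.u,y^{B\wedge C}.v)
  &\bre\case(r,x'.u[x'\times s/x],y'.v[y'\times s/y])\\
(\lambda x^{\exists a\,A}.r)\,t&\bre\lambda y^{A[t/a]}.r[\langle t,y\rangle/x]\\
(\lambda x^{A\wedge B}.r)\,s^A&\bre\lambda y^B.r[s\times y/x]
\end{align*}
The last one is the partial $\beta$-reduction of \cite{DM15}. On loose nodes we
get, among others,
\[
r\times\star\bre r,\qquad \lambda x^\top.r\bre r[\star/x],\qquad
r^A\times s^{A\Rightarrow\bot}\bre sr,\qquad \Omega\bre\star .
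\]
\end{example}

As in \cite{DD23,JG}, a major premise may not be expanded at its root.

\begin{definition}
The relations $\bre$ and $\re$ are the least ones such that $\bre$ contains the
principal rules, \rl{perm} and \rl{iso}, $\re$ contains $\bre$ and $\ere$, and
$r\bre r'$ whenever $r'$ is obtained from $r$ by
\begin{itemize}
\item a step $\bre$ on its major premise, or
\item a step $\re$ on a child that is not a major premise.
\end{itemize}
We write $r\toreq s$ when $r\eq^*r'\re s'\eq^*s$ for some $r'$ and $s'$.
\end{definition}

\begin{lemma}[\OCe is a fragment]\label{lem:embed}
Suppose that $\equiv$ is contained in $\cong$. Then every term of \OCe is a term
of \OCf, and every step $\eq$ or $\re$ of \OCe is such a step of \OCf.
\end{lemma}
\begin{proof}
Take an atom for the base type of \OCe. The labels of a term are determined modulo
\eqref{eq:four}, since in \OCe types are unique and $A\wedge B\equiv A\wedge C$
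implies $B\equiv C$ \cite{DD23}. All nodes are tight by Lemma~\ref{lem:unitfree}.
The rules of \OCe are \rl{comm}, \rl{asso}, \rl{dist} for $\lambda$, \rl{curry},
\rl{$\beta$}, \rl{$\pi$}, \rl{$\zeta$}, \rl{$\eta$} and \rl{$\delta$}, with the same
contextual rules as ours.
\end{proof}

\begin{remark}\label{rem:needed}
For $\cong$, tightness is no restriction on unit-free propositions, by
Lemma~\ref{lem:unitfree}. With units it cannot be dropped from any of
\rl{$\beta$}, \rl{$\eta$} and \rl{$\delta$}. Otherwise $\Omega$ would reduce to
itself, or a variable of type $A$ could be expanded forever, using the
decomposition $\top\Rightarrow A$ or $A\wedge\top$.
\end{remark}

\section{Subject Reduction}

By induction on $r$, if $r:A$ then $r\sigma:A\sigma$, and $r[s/x]:A$ whenever $s$
has the type of $x$. We now describe the reducts of a detour. This description is
in the spirit of the computability closure of \cite{BJO}, and it is all that the
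normalization proof needs to know about \rl{iso}.

Let $\ell$ be a detour whose root has weight $w$. Its \emph{branches} are those of
its root, if this root is a positive elimination. If the root is loose, the
\emph{data} of $\ell$ are its other children. If $\ell$ is a cut $e[i]$ of tight
nodes, the data are the children of $i$ and, if $e$ is an application, its
argument. By Lemma~\ref{lem:dec}, the data have size $<w$. So does $\ell$, unless
its root is a positive elimination.

\begin{definition}[Contractum]
Call \emph{auxiliary} the proof variables that do not occur in $\ell$. An
\emph{instance} of a datum or branch $u$ is a term $u[t/a][s/x]$ with $s$ small,
where $a$ and $x$ are the variables bound in $u$ by its parent node, if any. The
\emph{small} terms are defined inductively as
\begin{itemize}
\item the auxiliary variables of size $<w$ and the instances of data;
\item the terms of size $<w$ whose root has weight $<w$ and whose children are
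  small.
\end{itemize}
The \emph{tail} terms are defined inductively as
\begin{itemize}
\item the instances of branches;
\item the positive eliminations of weight $<w$ with a small major premise and
  tail branches.
\end{itemize}
In both cases, the proof variables bound by the added root are auxiliary. A
\emph{contractum} of $\ell$ is a term with the type of $\ell$ and no new free
proof variable, which is tail if the root of $\ell$ is a positive elimination,
and small otherwise.
\end{definition}

\begin{lemma}\label{lem:contractum}
Rule \rl{iso} applies to every detour. This rule and the principal rules take a
detour to one of its contracta.
\end{lemma}
\begin{proof}
Apart from \rl{$\zeta$}, the principal rules yield an instance of a datum or of a
branch. The three new nodes of \rl{$\zeta$} are tight, so their weights are the
sizes of $r$, $s$ and $\ell$, which are $<w$.

In Definition~\ref{def:iso}, $A$ and $B$ represent the same type, so a witness
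exists. Ordinary reductions keep each $p_u$ applied to all its arguments, so the
read-back is defined. It sends inferences to inferences, once the bound variables
of the normal proof are chosen fresh. Indeed, $\wedge$ and $\vee$ are commutative
on types, and $u[t/a][s/x]$ has the type read back from that of $p_u\,t\,s$. The
free proof variables of $\ell$ keep their types in this term, because $a$ is
absent from those that occur in $u$. Thus $\ell'$ has the type of $\ell$ and no
new free proof variable.

Let $\mathcal S$ be the set of propositions $C$ without $o$ such that $\mu(C)<w$.
It is closed under subformulas and substitutions. The proof argument of a
placeholder has its type in $\mathcal S$. The placeholder itself has its type in
$\mathcal S$ if it stands for a datum, and has type $o$ if it stands for a branch.

Consider a normal ordinary proof $v$ in which the $p_u$ are fully applied and the
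other free variables are auxiliary, with types in $\mathcal S$. We show by
induction on $v$ that it reads back to a small term if its type is in
$\mathcal S$, and to a tail term if its type is $o$. Note that a node read back
from an inference on a proposition $C$ has weight at most $\mu(C)$.
\begin{itemize}
\item If $v$ is an auxiliary variable, this is immediate. If it is a fully applied
  $p_u$, apply the induction hypothesis (i.h.) to its proof argument.
\item If $v$ is an introduction, its type is not $o$. The types of its children
  and of its bound variable are then in $\mathcal S$, and the i.h.\ applies.
\item Otherwise $v$ is an elimination. Its major premise consists of a head, which
  is an auxiliary variable or a fully applied $p_u$, followed by negative
  eliminations. Since $o$ is atomic, the type of this head is in $\mathcal S$.
  Hence so are the types of the major premise, of the argument and of the bound
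  variables of $v$, and that of $v$ itself if $v$ is negative. The branches, if
  any, have the type of $v$. The i.h.\ applies to all the children.
\end{itemize}
Finally, the proof normalized in Definition~\ref{def:iso} has type $o$ if the root
of $\ell$ is a positive elimination, and a type in $\mathcal S$ otherwise.
\end{proof}

\begin{theorem}[Subject reduction]\label{thm:SR}
If $r:A$, and $r\eq s$ or $r\re s$, then $s:A$ and $s$ has no new free proof
variable.
\end{theorem}
\begin{proof}
At the root, this holds by definition for the rules of Tables~\ref{tab:eq}
and~\ref{tab:red}, and by Lemma~\ref{lem:contractum} for \rl{iso}. Replacing a
child by a term of the same type with no new free proof variable preserves each
typing rule and its side condition.
\end{proof}

\section{Strong Normalization}

\noindent\textbf{Road-map of the proof.}
We interpret a term of size $n$ as an element of a set $D_n$ of monotone
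functionals over the countable ordinals. The interpretation is invariant under
$\eq$ and decreases under $\re$.
\begin{itemize}
\item Pairing is interpreted as addition, and a function receives the sum of all
  its arguments. This validates the equations (Lemma~\ref{lem:eq}).
\item For each $n$ we build operators $J_n$ and $K_n$ that dominate everything
  definable from the earlier operators (Lemma~\ref{lem:op}). Roughly, $J_w$ pays
  for a detour of weight $w$, whatever witness is used, and $K_n$ pays for an
  expansion at size $n$. Paying for expansions in advance is reminiscent of
  \cite{DK}.
\item Substituting an individual term may decrease sizes and make tight nodes
  loose. The operators $K_n$ pay for this too (Lemma~\ref{lem:indsubst}).
\item The interpretation of a positive elimination is multiplicative, like the
  measure for permutative conversions in \cite{deGroote}. This absorbs the
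  duplication of branches (Lemmas~\ref{lem:detour} and~\ref{lem:perm}).
\end{itemize}

\subsection{Functionals}

We write $+$ and $\otimes$ for the natural (Hessenberg) sum and product on the set
$\omega_1$ of countable ordinals. They make it a commutative semiring. Addition,
and multiplication by a non-zero ordinal, are strictly monotone.

Let $D_0=\omega_1$, and let $D_{n+1}$ be the set of (weakly) monotone maps from
$D_n$ to $\omega_1$. Order, sum, multiplication by an ordinal and countable
suprema are pointwise. As in Scott's construction \cite{Scott}, define
$\varepsilon_n:D_n\to D_{n+1}$ and $\rho_n:D_{n+1}\to D_n$ by
\[
\varepsilon_0(\gamma)=(h\mapsto\gamma),\quad \rho_0(f)=f(0),\quad
\varepsilon_{n+1}(f)=f\circ\rho_n,\quad \rho_{n+1}(f)=f\circ\varepsilon_n .
\]
By induction, these maps are monotone, they commute with sum and with
multiplication by an ordinal, $\rho_n\varepsilon_n=\mathrm{id}$, and
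$\varepsilon_n\rho_n\le\mathrm{id}$.

We identify $D_n$ with its image in $D_{n+1}$, and let $D=\bigcup_nD_n$. The maps
$\rho_k$ give an additive and monotone \emph{truncation} $f\mapsto f|_n$, and
$f|_n$ is the greatest element of $D_n$ below $f$. For $f\in D_{n+1}$ and $h\in D$
we set $f(h)=f(h|_n)$, which does not depend on $n$. In this way $D_{n+1}$ becomes
the set of monotone maps $D\to\omega_1$ that depend only on $h|_n$, ordinals are
constant maps, and $f|_{n+1}(h)=f(h|_n)$.

We write $f<g$ for $f+1\le g$. If $f\in D_n$, then $f\le g$ implies $f\le g|_n$, and
$f<g$ implies $f<g|_n$. We use this without further mention.

\begin{definition}[Expressions]
Expressions are built from variables, $0$ and $1$, with $E+E'$, $E(0)\otimes E'$,
$E|_n$, the operators $J_n(E)$ and $K_n(E)$ of Lemma~\ref{lem:op}, and the
application and abstraction defined by
\[
(f\cdot g)(h)=f(g+h)+g(0),\qquad ([x]_mE)(h)=\big(E[h|_m/x]\big)(h).
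\]
The operators are listed in the order $J_2,K_2,J_3,K_3,\dots$ An expression is
\emph{below} an operator $Q$ if it contains only operators that precede $Q$.
\end{definition}

By induction, an expression denotes a monotone function of its variables, whose
values lie in a single $D_N$ when the variables range over a single $D_M$. So
abstraction does produce elements of $D$. Unless stated otherwise, a relation
between expressions is meant for all values of the variables in $D$. We write
$E(f,g)$ when $E$ has no variables other than those instantiated by $f$ and $g$.
The letters $F,G$ denote expressions in one variable.

If $E$ has its values in $D_n$ and $m<n$, then so does $[x]_mE$. Moreover $[x]_mE$
increases with $m$, and the definitions give
\begin{gather}
(f\cdot g)\cdot h=f\cdot(g+h),\label{eq:curry}\\
[x]_m(E+E')=[x]_mE+[x]_mE',\qquad [x]_m[y]_kE=[y]_k[x]_mE,\label{eq:dist}\\
E[g/x]\le([x]_mE)\cdot g\quad\text{for }g\in D_m.\label{eq:beta}
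\end{gather}
For \eqref{eq:beta}, note that $(g+h)|_m\ge g$ and $g+h\ge h$.

\begin{lemma}[Operators]\label{lem:op}
There are monotone maps $J_n,K_n:D\to D_n$ such that, for $Q\in\{J_n,K_n\}$, all
$F$ below $Q$ and all $f,g\in D$,
\begin{enumerate}
\item $F(f)|_n<Q(f)$;
\item if $f<g$, then $F(Q(f))|_n<Q(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define the operators in the order in which they are listed. There are countably
many $F$ below $Q$, so $M(f)=\sup_F(F(f)|_n+1)$ defines a monotone map $D\to D_n$.
It satisfies $M(f)\ge f$ for $f\in D_n$. Let $M_0=M$ and
$M_{\gamma+1}=M\circ M_\gamma$, and take suprema at countable limit ordinals. Then
$M_\gamma(f)$ is monotone in $\gamma$ and in $f$. Set $Q(f)=M_{f(0)}(f)$. The first
item follows from $Q(f)\ge M(f)$. If $f<g$, then $f(0)+1\le g(0)$, so
$Q(g)\ge M(Q(f))$, which gives the second.
\end{proof}

In particular $f|_n<Q(f)$, the operators preserve $<$, and $J_m\le J_n$ when
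$m\le n$.

We write $f\ll_ng$ if $F(f)|_n<g$ for every $F$ below $K_n$. So $f\ll_nK_n(f)$, and
$f<g$ implies $K_n(f)\ll_nK_n(g)$. Also, if $f\ll_ng$ and $f'\le G(f)$ with $G$
below $K_n$, then $f'\ll_ng$.

\begin{lemma}\label{lem:app}
Let $f\ll_wg$, let $h\in D_m$ with $m<w$, and let $n\le w$. For every $E$ below
$K_w$, we have $E(f,h)|_n<(g\cdot h)|_n$.
\end{lemma}
\begin{proof}
The element $f'=[y]_m(E(f,y)|_n)$ is in $D_w$, so $f'<g$. By \eqref{eq:beta},
$E(f,h)|_n\le f'\cdot h<g\cdot h$.
\end{proof}

\subsection{Interpretation of terms}

We distinguish three kinds of terms. A term is \emph{light} if its root is a tight
$\times$, $\lambda$, $\iota$ or $\Lambda$. It is a \emph{tight application} if its
root is one. All other terms, including variables, are \emph{plain}.

A term $r$ receives three interpretations, which are expressions in its free proof
variables. The position of $r$ decides which one is used: $\iH(r)$ when $r$ is a
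major premise, $\iV(r)$ when it is a child of a light term or the argument of a
tight application, and $\iB(r)$ elsewhere, notably in branches. The letters
$\iX,\iY$ range over $\iH,\iV,\iB$.

\begin{definition}[Interpretation]\label{def:int}
Let $r$ have size $n$, and let $w$ be the weight of its root if $r$ is not a
variable.
\begin{itemize}
\item If $r$ is light, then $\iH(r)=K_n(\iV(r))$, where
\begin{gather*}
\iV(u\times v)=\iV(u)+\iV(v),\qquad \iV(\lambda x^A.u)=[x]_{\sz A}\iV(u),\\
\iV(\iota(u))=\iV(\Lambda a.u)=\iV(u).
\end{gather*}
\item If $r=uv$ is a tight application, then $\iH(r)=(\iH(u)\cdot\iV(v))|_n$ and
  $\iV(r)=K_n(\iH(r))$.
\item If $r$ is plain, then $\iH(r)=K_n(\iZ(r))$ and $\iV(r)=K_n(\iH(r))$, where
  $\iZ(r)$ is defined as follows.
  \begin{itemize}
  \item For a variable, $\iZ(x)=x|_n$.
  \item If $r=\pos(s;u_1,\dots,u_k)$, with the proof variable $x_j$ bound in
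    $u_j$, then $\iZ(r)=R_r(J_w(\iH(s)))$, where
    \[
    R_r(f)=f(0)\otimes\Big(2+\sum_j\iB(u_j)[f/x_j]\Big).
    \]
  \item Otherwise $\iZ(r)=J_w(\iS(r))|_n$. Here $\iS(r)$ is a sum over the
    children $u$ of $r$. The summand is $\iH(u)$ if $u$ is the major premise,
    $[x]_{\sz A}\iB(u)$ if $r=\lambda x^A.u$, and $\iB(u)$ in the other cases.
  \end{itemize}
\end{itemize}
Finally, $\iB(r)=\iZ(r)$ if $r$ is a positive elimination, and $\iB(r)=K_n(\iV(r))$
otherwise.
\end{definition}

The three interpretations have their values in $D_n$. They are ordered as follows,
each inequality being one application of $K_n$:
\[
\begin{array}{ll}
\iV(r)\le\iH(r)=\iB(r)&\text{if $r$ is light,}\\
\iB(r)\le\iH(r)\le\iV(r)&\text{if $r$ is a positive elimination,}\\
\iH(r)\le\iV(r)\le\iB(r)&\text{otherwise.}
\end{array}
\]
Thus $\iZ(r)\le\iX(r)$ when $r$ is plain, and in all cases
\begin{equation}\label{eq:compare}
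\iH(r)\le K_n(\iY(r)),\qquad \iX(r)\le K_n^2(\iY(r)),
\end{equation}
where $K_n^2=K_n\circ K_n$.

The map $R=R_r$ of a positive elimination preserves $<$. For an ordinal
$\gamma\ge1$ and finitely many $f_i\in D$, it satisfies
\begin{equation}\label{eq:R}
\gamma\otimes\Big(2+\sum_iR(f_i)\Big)\le R\Big(\gamma\otimes\big(2+\sum_if_i\big)\Big).
\end{equation}
Indeed, let $f$ be the argument on the right and $N=2+\sum_j\iB(u_j)[f/x_j]$. Since
$f_i\le f$, we have $R(f_i)\le f_i(0)\otimes N$. Since $N\ge1$, the left side is at
most $f(0)\otimes N=R(f)$.

\begin{lemma}\label{lem:eq}
If $r\eq s$, then $\iX(r)=\iX(s)$.
\end{lemma}
\begin{proof}
The interpretations of a term are determined by its labelled root and the
interpretations of its children, so it suffices to check the rules. Rule
\rl{comm$_\vee$} preserves $\iZ$. For \rl{curry}, let $k$ and $n$ be the sizes of
$rs$ and $rsu$. Then
\[
\iH(rsu)=\big((\iH(r)\cdot\iV(s))|_k\cdot\iV(u)\big)\big|_n .
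\]
By tightness, $\iV(u)+h\in D_{k-1}$ for all $h\in D_{n-1}$. So the inner truncation
has no effect, and \eqref{eq:curry} gives $\iH(rsu)=\iH(r(s\times u))$. The
remaining rules relate light terms, and preserve $\iV$ by \eqref{eq:dist} and the
laws of $+$. In each case the other interpretations are determined by the one
considered and the common size.
\end{proof}

\subsection{Substitutions}

\begin{lemma}\label{lem:subst}
$\iX(r[s/x])\le\iX(r)[\iV(s)/x]$.
\end{lemma}
\begin{proof}
By induction on $r$. If $r=x$, of size $n$, the right side is $K_n(\iV(s))$ for
$\iX=\iH$, and at least $K_n^2(\iV(s))$ otherwise, so \eqref{eq:compare} applies. In
the other cases the root is unchanged, and we use monotonicity.
\end{proof}

A substitution $\sigma$ keeps the names of proof variables, so $\iX(r)$ and
$\iX(r\sigma)$ are expressions in the same variables.

\begin{lemma}\label{lem:indsubst}
Let $r$ and $r\sigma$ have sizes $n$ and $n'$.
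\begin{enumerate}
\item $\iH(r\sigma)\le\iH(r)$, $\iB(r\sigma)\le\iB(r)$, and
  $\iV(r\sigma)\le G(\iV(r))$ for some $G$ below $K_n$.
\item If $n'=n$, then $\iV(r\sigma)\le\iV(r)$. If $n'<n$, then
  $\iH(r\sigma)\ll_n\iH(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $r$. Note first that, when $n'<n$, the second item gives
$\iX(r\sigma)\le K_{n'}^2(\iH(r\sigma))<\iH(r)$. This implies the first item, except
for the claim on $\iV$ when $r$ is light and the claim on $\iB$ when $r$ is a
positive elimination.
\begin{itemize}
\item \emph{$r$ is light.} If $n'=n$, then by Lemma~\ref{lem:dec} the root stays
  tight and the children keep their sizes. The i.h.\ gives
  $\iV(r\sigma)\le\iV(r)$, and the rest follows.

  Suppose $n'<n$. Each child $u$ satisfies $\iV(u)\le\iV(r)$ or, if
  $r=\lambda x^A.u$, satisfies $\iV(u)\le\iV(r)\cdot x$ for all
  $x\in D_{\sz A}\supseteq D_{\sz{A\sigma}}$. As $u$ has size $<n$, the i.h.\ and
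  \eqref{eq:compare} bound each $\iX(u\sigma)$ by an expression below $K_n$ in
  $\iV(r)$ and $x$. The term $r\sigma$ has size $<n$ and its root has weight
  $\le n$. So its clause, whether light or plain, uses only operators preceding
  $K_n$. Hence $\iV(r\sigma)\le G(\iV(r))$ with $G$ below $K_n$. Then
  $\iH(r\sigma)\le K_{n'}(G(\iV(r)))$, so $\iH(r\sigma)\ll_nK_n(\iV(r))=\iH(r)$.

\item \emph{$r=uv$ is a tight application}, with $u$ of size $w$. If $u\sigma$ has
  size $w$, then the root stays tight, and $v$ and $r$ keep their sizes. The i.h.\
  gives $\iH(r\sigma)\le\iH(r)$, and the rest follows.

  Otherwise $\iH(u\sigma)\ll_w\iH(u)$. The terms $v$ and $r$ have size $<w$, and the
  root of $r\sigma$ has weight $\le w$. So, whether this root is tight or not, the
  i.h.\ on $v$ and \eqref{eq:compare} give
  $\iH(r\sigma)\le E(\iH(u\sigma),\iV(v))$ with $E$ below $K_w$. By
  Lemma~\ref{lem:app}, $F(\iH(r\sigma))|_n<\iH(r)$ for every $F$ below $K_w$. Hence
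  $\iH(r\sigma)\ll_n\iH(r)$. Taking $F=K_{n'}^2$, we also get
  $\iX(r\sigma)<\iH(r)\le\iX(r)$.

\item \emph{$r$ and $r\sigma$ are plain.} The same clause defines $\iZ(r)$ and
  $\iZ(r\sigma)$. It uses the children only through $\iH$ and $\iB$, and sizes and
  weights do not increase. So $\iZ(r\sigma)\le\iZ(r)$ by the i.h. This settles the
  case $n'=n$, and the claim on $\iB$ for positive eliminations. If $n'<n$, then
  $\iH(r\sigma)\le K_{n'}(\iZ(r))$, so $\iH(r\sigma)\ll_nK_n(\iZ(r))=\iH(r)$.

\item \emph{$r$ is plain and $r\sigma$ is not.} The root of $r$ is then a loose
  introduction or a loose application. If $w$ is its weight, $r$ and its children
  have size $<w$. For each child $u$, the i.h., \eqref{eq:beta} and
  \eqref{eq:compare} bound $\iX(u\sigma)$ by an expression below $J_w$ in $\iS(r)$
  and, if $r=\lambda x^A.u$, in $x\in D_{\sz A}$. The clause for $r\sigma$ adds only
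  the operator $K_{n'}$. So $\iX(r\sigma)\le F(\iS(r))$ with $F$ below $J_w$, whence
  $\iX(r\sigma)\le\iZ(r)$. Both items follow, as $\iZ(r)\le\iX(r)$ and
  $\iZ(r)\ll_n\iH(r)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Reductions}

\begin{lemma}\label{lem:detour}
If $\ell'$ is a contractum of a detour $\ell$, then $\iX(\ell')<\iX(\ell)$.
\end{lemma}
\begin{proof}
Let $\ell$ have size $n$ and a root of weight $w$. Let $z$ be an expression in the
free variables of $\ell$. We say that $z$ \emph{controls} a datum $u$ if
$\iV(u)\le E(z,x)$ for some $E$ below $J_w$. Here $x^A$ is the proof variable bound
in $u$ by its parent, if any, and it ranges over $D_{\sz A}$.

\medskip\noindent\emph{Claim.} If $z$ controls all the data and $s$ is small, then
$\iX(s)\le E(z,\vec y)$ for some $E$ below $J_w$, where $\vec y$ are the free
auxiliary variables of $s$.

\smallskip
We argue by induction on the definition of small terms. For an auxiliary variable
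or an added node, the clause of Definition~\ref{def:int} uses only operators of
index $<w$. For an instance, Lemmas~\ref{lem:subst} and~\ref{lem:indsubst} give
\[
\iV(u[t/a][s'/x])\le G(\iV(u))[\iV(s')/x]\le G(E(z,\iV(s'))),
\]
because $\iV(s')\in D_{\sz A}$. Here $G$ is below $J_w$, as $u$ has size $<w$. The
i.h.\ on $s'$ and \eqref{eq:compare} prove the claim.

\medskip
If $\ell$ is a cut $e[i]$ of tight nodes, then $i$ has size $w$ and
$\iH(i)=K_w(z_i)$, where $z_i$ is $\iV(i)$ if $i$ is light and $\iZ(i)$ otherwise. The
expression $z_i$ controls the children of $i$. For light $i$ this follows from the
definition and \eqref{eq:beta}. For $i=\langle t,u\rangle$ it follows from
$\iB(u)\le\iZ(i)$ and \eqref{eq:compare}. Hence $\iH(i)$ controls these children too.
We now consider the root of $\ell$.
\begin{itemize}
\item \emph{$\ell=iv$ is a tight application.} The expression $z_i+\iV(v)$ controls
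  the data. By the claim and Lemma~\ref{lem:app},
  \[
  \iX(\ell')\le F(z_i+\iV(v))|_n<(K_w(z_i)\cdot\iV(v))|_n=\iH(\ell)\le\iX(\ell).
  \]

\item \emph{$\ell$ is plain, but not a positive elimination.} Then $\iS(\ell)$
  controls the data. For a loose root this follows from \eqref{eq:beta} and
  \eqref{eq:compare}, and for a tight cut we have $\iS(\ell)=\iH(i)$. So
  $\iX(\ell')\le F(\iS(\ell))$ with $F$ below $J_w$, and
  $\iX(\ell')<J_w(\iS(\ell))|_n=\iZ(\ell)\le\iX(\ell)$.

\item \emph{$\ell=\pos(s;u_1,\dots,u_k)$.} Then $z=\iH(s)$ controls the data. Let
  $R=R_\ell$. We show by induction that each tail term $v$ satisfies
  $\iB(v)\le R(E(z,\vec y))$ for some $E$ below $J_w$.

  For an instance, Lemmas~\ref{lem:subst} and~\ref{lem:indsubst} give
  \[
  \iB(u_j[t/a][s'/x_j])\le\iB(u_j)[\iV(s')/x_j]\le R(\iV(s')+1),
  \]
  and the claim bounds $\iV(s')$. Now let $v=\pos(s';v_1,\dots,v_l)$ have weight
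  $w'<w$, with $y_j$ bound in $v_j$. By the claim, $J_{w'}(\iH(s'))\le E_0$, and by
  the i.h., $\iB(v_j)\le R(E_j)$. Here the $E_j$ are expressions below $J_w$ in $z$
  and the auxiliary variables. As $R$ contains no auxiliary variable,
  \eqref{eq:R} gives
  \[
  \iB(v)\le R\Big(E_0(0)\otimes\big(2+\sum_{j=1}^lE_j[E_0/y_j]\big)\Big),
  \]
  which has the required form.

  So $\iB(\ell')\le R(F(z))$ with $F$ below $J_w$. The value $R(f)$ depends only on
  $f|_w$, since $x_j$ enters $\iB(u_j)$ only through $x_j|_m$, where $m<w$ is its
  size. Therefore
  \[
  \iB(\ell')\le R(F(z)|_w)<R(J_w(z))=\iB(\ell).
  \]
  Since $\iH(\ell)=K_n(\iB(\ell))$ and $\iV(\ell)=K_n^2(\iB(\ell))$, the other two
  inequalities follow from \eqref{eq:compare}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:perm}
If $\ell\bre\ell'$ is an instance of \rl{perm}, then $\iX(\ell')<\iX(\ell)$.
\end{lemma}
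\begin{proof}
Write $\ell=e[q]$ with $q=\pos(s;u_1,\dots,u_k)$. Let $n$ be the size of $\ell$, and
let $w$ be the size of $q$, which is also the weight of $e$. Let $w'$ be the weight
of the root of $q$, and put
\[
f=J_{w'}(\iH(s)),\quad \gamma=f(0),\quad g_j=\iB(u_j)[f/x_j],\quad
h=K_w\Big(\gamma+\sum_jg_j\Big).
\]
As $\gamma\ge1$, we have $\gamma+\sum_jg_j<\gamma\otimes(2+\sum_jg_j)=\iZ(q)$. So
$h\ll_w\iH(q)$, by the second item of Lemma~\ref{lem:op}. Moreover
$\gamma\le h(0)$, and $\iH(u_j)[f/x_j]\le K_w(g_j)\le h$ by \eqref{eq:compare}. Now
\[
\iZ(\ell')=\gamma\otimes\Big(2+\sum_j\iB(e[u_j])[f/x_j]\Big),
\]
and $x_j$ enters $\iB(e[u_j])$ only through $\iH(u_j)$. So we get an upper bound on
$\iZ(\ell')$ by replacing $\gamma$ with $h(0)$ and each $\iH(u_j)[f/x_j]$ with $h$.
\begin{itemize}
\item If $e$ is an application to $v$, then $n<w$, and the bound gives
  $\iX(\ell')\le E(h,\iV(v))$ with $E$ below $K_w$. By Lemma~\ref{lem:app},
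  $\iX(\ell')<(\iH(q)\cdot\iV(v))|_n=\iH(\ell)\le\iX(\ell)$.
\item If $e$ is a projection or an instantiation, then $n<w$, and the bound gives
  $\iX(\ell')\le F(h)$ with $F$ below $K_w$, because $J_w$ precedes $K_w$. So
  $\iX(\ell')<\iH(q)|_n\le J_w(\iH(q))|_n=\iZ(\ell)\le\iX(\ell)$.
\item If $e$ is positive, let $g=h(0)\otimes(2+\sum_jJ_w(h))$. The bound and
  \eqref{eq:R} give $\iZ(\ell')\le R_\ell(g)$. As $g\in D_w$ and $h\ll_w\iH(q)$, we
  have $g<\iH(q)\le J_w(\iH(q))$. Hence $\iZ(\ell')<\iZ(\ell)$. Both terms are
  positive eliminations of size $n$, so the result follows.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:decrease}
If $r\re r'$, then $\iV(r')<\iV(r)$ and $\iB(r')<\iB(r)$. If $r\bre r'$, then also
$\iH(r')<\iH(r)$.
\end{lemma}
\begin{proof}
By induction on the derivation of the step. The principal rules and \rl{iso} are
covered by Lemmas~\ref{lem:contractum} and~\ref{lem:detour}, and \rl{perm} by
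Lemma~\ref{lem:perm}.

Consider an expansion of a term $r$ of size $n$. The term $r'$ is light. The new
eliminations have weight $n$, and they and the new proof variable have size $<n$.
So $\iV(r')=F(\iH(r))$ with $F$ below $K_n$, and $\iV(r')<K_n(\iH(r))=\iV(r)$. Neither
term is a positive elimination, so applying $K_n$ gives $\iB(r')<\iB(r)$.

For the contextual rules, recall that a major premise is used through $\iH$, and
any other child through $\iV$ or $\iB$. The operations applied to them preserve $<$
in each argument. This is clear for sum, truncation and abstraction, and we have
seen it for the operators and for $R_r$. It holds for $f\cdot g$, thanks to the
summand $g(0)$ in the case of the second argument. It holds for branches because
their multiplier $J_w(\iH(s))(0)$ is not zero.
\end{proof}

\begin{theorem}[Strong normalization]\label{thm:SN}
For every admissible congruence, and in particular for isomorphism, there is no
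infinite sequence $r_0\toreq r_1\toreq\cdots$ of terms of \OCf.
\end{theorem}
\begin{proof}
Give the value $0$ to all variables. The ordinal $\iV(r)(0)$ is invariant under
$\eq$ by Lemma~\ref{lem:eq}, and strictly decreases under $\re$ by
Lemma~\ref{lem:decrease}.
\end{proof}

By Lemma~\ref{lem:embed}, the strong normalization theorem of \cite{DD23} is a
special case.

\section{Consistency}

A term is \emph{normal} if it has no $\toreq$-reduct. By Theorems~\ref{thm:SR}
and~\ref{thm:SN}, every term reduces to a normal term of the same type, with no
new free proof variable.

\begin{lemma}\label{lem:normal}
In a normal term, all nodes are tight, and every major premise consists of a
variable followed by negative eliminations. In particular there is no cut.
\end{lemma}
\begin{proof}
Rules \rl{iso} and \rl{perm} may be used at any position. By
Lemma~\ref{lem:contractum}, a normal term contains no detour. So its nodes are
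tight and no major premise is an introduction. No major premise is a positive
elimination either, since \rl{perm} would apply.
\end{proof}

\begin{theorem}[Introduction property]\label{thm:intro}
Every closed normal term is a tight introduction.
\end{theorem}
\begin{proof}
A variable is not closed. By Lemma~\ref{lem:normal}, the major premise of a normal
elimination has a variable at its head, and this variable is free.
\end{proof}

\begin{corollary}[Consistency]
No closed term has type $\bot$ or an atomic type.
\end{corollary}
\begin{proof}
These types have size $2$, and the only introduction of weight $2$ is $\star$. But
$\top$ is not equivalent to $\bot$ or to an atom, since a witness would give a
closed ordinary proof of the latter.
\end{proof}

Modulo isomorphism the usual notion of subformula is trivial, because every $A$
occurs in $A\Rightarrow\top\cong\top$. Tight decompositions give a meaningful one.
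Let $\preceq$ be the least preorder on types such that $U\preceq T$ whenever $U$ is
a component of a tight decomposition of $T$ or, for a quantifier, an instance
$A[t/a]$ of this component. Then $U\preceq T$ implies $U=T$ or $\sz U<\sz T$.

\begin{theorem}[Subformula property]\label{thm:sub}
Let $r$ be normal, and let $U$ be the type of one of its subterms. Then
$U\preceq T$, where $T$ is the type of $r$ or of a free proof variable of $r$.
\end{theorem}
\begin{proof}
We argue by induction on the terms that satisfy the conclusion of
Lemma~\ref{lem:normal}, which is inherited by subterms. The case of a variable is
immediate. If $r$ is an introduction, it is tight, so the types of its children and
of its bound variable are $\preceq$ the type of $r$. If $r$ is an elimination, its
major premise is obtained from a free variable $x$ by tight negative eliminations.
So the types of the major premise, of the argument and of the bound variables are
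$\preceq$ the type of $x$, while the branches have the type of $r$. In both cases
the i.h.\ on the children concludes.
\end{proof}

\section{Conclusion}

Strong normalization and the introduction property of \OCe extend to all the
connectives and quantifiers of intuitionistic predicate logic, modulo all their
isomorphisms. The proof uses no classification of the isomorphisms. It only needs
that a type has a size, and that a detour is replaced by nodes of smaller weight.

The calculus has some limitations. In the presence of $\top$ and $\bot$, the
equations and the usual rules act only on tight nodes, and loose nodes are removed
by \rl{iso}. Remark~\ref{rem:needed} shows that some restriction is unavoidable for
\rl{$\beta$}, \rl{$\eta$} and \rl{$\delta$}, but we do not know whether it is needed
for the equations. Rule \rl{iso} ranges over all witnesses, so we do not claim
that reduction is finitely branching or decidable. Finally, we have not treated
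expansions for the positive connectives, nor dependent types.

\end{document}
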